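\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*),noitemsep}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\newcommand{\E}{\mathbb{E}}
\newcommand{\uv}{\underline{v}}

\begin{document}

\title{\sc Unraveling above a floor:\\ covert learning and disclosure with many states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender learns in private and can prove only part of what she finds. Escud\'e showed that, with two states and a monotone payoff, every equilibrium in which communication affects her payoff unravels, and that all such equilibria give her the same value. I allow any finite number of states and any bounded payoff. Unraveling always survives along an endogenous linear index. When evidence is \emph{aligned} with the payoff, the receiver is maximally skeptical after every equilibrium message except the worst paid. The equilibrium payoffs are then exactly the concave envelopes of the skeptical value raised to a \emph{self-confirming floor}, a formula that contains the values of cheap talk and of Bayesian persuasion. For payoffs that are continuous and strictly increasing in the posterior mean, the value is unique in every aligned environment if and only if the payoff is concave. With three states, any non-empty compact set can be the set of equilibrium payoffs.
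\end{abstract}

\section{Introduction}

An expert who collects her own evidence can mislead without making a false claim. If she needs a finding good enough to earn some rating, she can design her investigation so that the findings only just earn it. An audience that does not see the investigation should expect this, and discount the rating accordingly.

Escud\'e (2025) shows how far this reasoning goes when there are two states and the sender wants the receiver to believe in the higher one. Whatever she can prove, every equilibrium in which communication affects her payoff unravels. Each message is sent by the lowest type that can send it, the receiver believes the worst, and nothing the sender learns stays private. Her value is the concave envelope of her payoff against a skeptic. He points out that the argument depends on both the binary state and monotonicity.

This paper drops both restrictions. Two difficulties arise. Beliefs are no longer totally ordered, so it is unclear which type is lowest. And the receiver may be unable to believe the worst after every message, because her beliefs must average to the prior. I show that in a broad class of environments, the whole departure from skepticism is captured by a single number: a floor under the sender's payoff.

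\subsection{Example and overview of the results}
\label{sec:example}

The state is equally likely to be $0$, $1/2$ or $1$. The sender earns $V(x)$ when the receiver's posterior mean is $x$, where $V$ interpolates linearly between
\[
V(0)=0,\qquad V(1/4)=2,\qquad V(3/4)=3,\qquad V(1)=5 .
\]
She can always stay silent. She can send $m_G$ if her own posterior mean is at least $3/4$, and $m_E$ if it is $1$.

Suppose the receiver reads $m_G$ and $m_E$ skeptically, and silence pays $u$. The sender can use a unit of probability of state $1$ to send $m_E$, gaining $5-u$ over silence. Or she can mix it with a unit of state $1/2$ and send $m_G$, gaining $2(3-u)$. Her best payoff is
\[
W(u)=u+\tfrac13\max\{5-u,\;6-2u\},\qquad 0\le u\le5 .
\]
If $u<1$, she is silent only in state $0$, so silence is worth $0$. If $u>1$, she is silent in both low states, so silence is worth $V(1/4)=2$. If $u=1$, she is indifferent, and can make silence worth exactly $1$. The floors $0$, $1$ and $2$ therefore confirm themselves. They give equilibria with payoffs $2$, $7/3$ and $3$.

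The sender here can prove news better than the prior, which with two states would force unraveling and a unique value. Both conclusions fail. They fail only through the worst-paid message, however, and this feature is general.

\paragraph{Skepticism along an index.}
Theorem~\ref{thm:index} characterizes equilibrium with no restriction on the shape of the payoff or on what can be proved. There is always one affine function of beliefs according to which on-path types are lowest and the receiver is maximally skeptical. Escud\'e's unraveling theorem is the case of two states and a monotone payoff.

\paragraph{Unraveling above a floor.}
Call evidence aligned if any type better than the worst who can send a message can still send it after a small dilution. Theorem~\ref{thm:unravel} shows that every message other than the worst paid then unravels in terms of the sender's actual payoff. No weaker condition on a message alone would do (Proposition~\ref{prop:sharp}).

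\paragraph{The sender's value.}
Theorem~\ref{thm:value}, the main result, identifies all equilibrium payoffs of aligned environments as the values $W(u)$ at self-confirming floors. For continuous payoffs it also gives existence and formulas for the best and worst equilibria. No equilibrium refinement is used.

\paragraph{When is the value unique?}
Suppose payoffs and evidence depend on the posterior mean. Full unraveling returns if the sender can prove news better than every lower truncation of the prior (Theorem~\ref{thm:tail}). Uniqueness across all aligned environments is equivalent to concavity of the payoff, and without concavity any compact set of values can arise (Theorem~\ref{thm:unique}).

\medskip
Two limits should be stated. Without alignment I have no one-dimensional formula for the value, only the characterization in Theorem~\ref{thm:index}. And the formulas for the best and worst equilibria are proved only for finitely many states.

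\subsection{Literature}

The model, the skeptical value and the deviation that worsens the meaning of a message are due to Escud\'e (2025). The concavification method is that of Kamenica and Gentzkow (2011). Theorem~\ref{thm:index} applies the price approach of Dworczak and Martini (2019) and Dworczak and Kolotilin (2024) to the sender's best reply.

Lipnowski and Ravid (2020) show that a cheap-talk sender with state-independent preferences can obtain at least a given payoff exactly when some signal secures it at every realization. Theorem~\ref{thm:value} extends this principle to games with evidence. I borrow their term `securable' and their use of the intermediate value theorem. The new difficulty is that the signal must also be optimal given the certificates available, and the set of optimal signals moves with the floor. Lipnowski, Ravid and Shishkin (2022) connect cheap talk with persuasion in another way, through a probability of tampering, and obtain a payoff capped from above.

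That the value of silence must confirm itself goes back to Dye (1985) and Jung and Kwon (1988). DeMarzo, Kremer and Skrzypacz (2019), Shishkin (2023) and Whitmeyer and Zhang (2022) combine this condition with covert choice of evidence. In those papers a result is either disclosed or withheld, so one message has an endogenous meaning by assumption. Here every message may have one, and the reduction to a single number is a conclusion.

Lou (2023), Arieli and Stewart (2025) and Dai, Fudenberg and Pei (2026) study senders who run several private experiments and disclose some of them. Their evidence consists of experiments and outcomes, whereas mine is determined by the sender's posterior. Games with exogenous types, as in Hart, Kremer and Perry (2017) and Gieczewski and Titova (2026), correspond to messages available on faces of the simplex. Such messages are typically not aligned.

\paragraph{Roadmap.}
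Section~\ref{sec:model} sets out the model. Section~\ref{sec:unravel} contains the unraveling theorems, Section~\ref{sec:value} the sender's value, and Section~\ref{sec:means} the results on posterior means. Longer proofs are in the appendices.

\section{Model}
\label{sec:model}

The state lies in a finite set $\Omega$ with $n\ge2$ elements. Let $\Delta$ be the set of beliefs on $\Omega$, and let $p\in\Delta$ be a common prior with full support. The sender privately chooses a \emph{signal}, that is, a finitely supported distribution on $\Delta$ with mean $p$. She privately observes its realization $s$, her \emph{type}, and sends a message from a non-empty set $M(s)$. She earns $v(b)$ if the receiver then holds belief $b$. The function $v:\Delta\to\mathbb R$ is bounded and otherwise arbitrary. For each message $m$ that some type can send, write
\[
C_m=\conv\{s\in\Delta: m\in M(s)\}.
\]

\subsection{Strategies and solution concept}

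A \emph{plan} $\sigma$ is a finitely supported distribution over pairs $(s,m)$ with $m\in M(s)$ and $\E_\sigma[s]=p$. Pairs in its support, and their components, are \emph{on-path}. A belief function $\beta$ is \emph{consistent} with $\sigma$ if $\beta(m)\in C_m$ for every $m$, and $\beta(m)=\E_\sigma[s\mid m]$ for on-path $m$. The pair $(\sigma,\beta)$ is an \emph{equilibrium} if $\beta$ is consistent with $\sigma$, and $\sigma$ maximizes $\E[v(\beta(m))]$ among plans, holding $\beta$ fixed.\footnote{Escud\'e takes each $M(s)$ to be finite and also specifies a best message for each off-path type. Such a message then always exists, so the equilibrium outcomes are the same.}

I say that $m$ \emph{pays} $v(\beta(m))$. An equilibrium is \emph{flat} if all on-path messages pay the same.

Any belief in $C_m$ can be split further into types that can send $m$. In deviations and constructions, I may therefore treat $m$ as available throughout $C_m$. In particular, \emph{merging} the types that send $m$ into the single type $\beta(m)$ changes neither beliefs nor payoffs.

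For bounded $w:\Delta\to\mathbb R$, let $(\cav w)(p)$ be the supremum of $\E_\tau[w]$ over signals $\tau$. I use the following standard facts (see Kamenica and Gentzkow, 2011).

\begin{lemma}
\label{lem:support}
There is an affine $\ell\ge w$ with $\ell(p)=(\cav w)(p)$. A signal attains $(\cav w)(p)$ if and only if it is supported on $\{\ell=w\}$. Such a signal exists if $w$ is upper semi-continuous. The support of any such signal contains the support of one with at most $n$ realizations.
\end{lemma}

Here $\ell$ is a supporting hyperplane of $\cav w$ at the interior point $p$. The last claim is Carath\'eodory's theorem.

\subsection{Aligned evidence}

The \emph{skeptical value} of a message is $\uv_m=\min_{C_m}v$. Wherever it is used, I assume that the minimum is attained. Say that $s\in C_m$ can be \emph{diluted} with $r\in\Delta$ if $(1-\varepsilon)s+\varepsilon r\in C_m$ for some $\varepsilon\in(0,1]$, and hence for all smaller $\varepsilon>0$.

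\begin{definition}
Message $m$ is \emph{aligned} if every $s\in C_m$ with $v(s)>\uv_m$ can be diluted with every $r\in\Delta$. It is \emph{weakly aligned} if this holds for every $r$ with $v(r)<v(s)$. The structure $M$ is (weakly) aligned if all its messages are.
\end{definition}

Alignment says that a claim is at risk from a small change in the findings only when those findings are the worst that support it.

\begin{example}[Exact disclosure and cheap talk]
If $C_m$ is a single belief or all of $\Delta$, then $m$ is aligned, whatever $v$ is. This covers cheap talk, mandatory disclosure, and structures in which an arbitrary set of types can prove their beliefs and all types can stay silent.
\end{example}

\begin{example}[Thresholds]
Let $v=V\circ T$, where the score $T:\Delta\to\mathbb R$ is continuous and quasiconcave and $V$ is non-decreasing. A message available exactly when $T(s)\ge a$, for some $a\in T(\Delta)$, is aligned. The score may be an expectation, or the lowest of several expected attributes.
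\end{example}

\begin{example}[Graded structures]
\label{ex:graded}
Let $\Omega\subset[0,1]$, let $x(s)$ be the mean of $s$, and let $v=V\circ x$ with $V$ non-decreasing. Call $M$ \emph{graded} if each $m$ is available exactly when $x(s)$ lies in an interval $I_m\subseteq\conv\Omega$ with least element $a_m$. Every graded structure is weakly aligned. It is aligned if each $I_m$ is a point, has no largest element, or contains $\max\Omega$. With two states each $C_m$ is an interval, so all of Escud\'e's environments are weakly aligned.
\end{example}

\section{Flat and unraveling equilibria}
\label{sec:unravel}

\subsection{Skepticism along an index}

\begin{theorem}[Unraveling along an index]
\label{thm:index}
Let $\beta$ be consistent with $\sigma$. Then $(\sigma,\beta)$ is an equilibrium if and only if there is an affine function $\ell$ such that:
\begin{enumerate}
\item for every on-path pair $(s,m)$, type $s$ minimizes $\ell$ over $C_m$;
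\item $v(\beta(m))\le\inf_{C_m}\ell$ for every $m$, with equality if $m$ is on-path.
\end{enumerate}
In that case $\ell(s)=\ell(\beta(m))=v(\beta(m))$ for every on-path pair, and the sender's payoff is $\ell(p)$. Unless the equilibrium is flat, $\ell$ is not constant.
\end{theorem}

\begin{proof}
Together, (i) and (ii) say that $\ell(s)\ge v(\beta(m))$ whenever $s\in C_m$, with equality at on-path pairs. If so, no plan earns more than $\E[\ell(s)]=\ell(p)$, and $\sigma$ earns exactly this.

Conversely, put $w(s)=\sup\{v(\beta(m)):s\in C_m\}$. The supremum of the sender's payoff over plans is $(\cav w)(p)$. Take $\ell$ from Lemma~\ref{lem:support}. Then $\ell(s)\ge v(\beta(m))$ for $s\in C_m$. If $\sigma$ is optimal, the two sides have the same expectation under $\sigma$, so they agree at on-path pairs. The last claims follow by averaging over the types that send $m$.
\end{proof}

Thus the receiver holds an $\ell$-lowest belief after every on-path message, and learns the sender's value of $\ell$. With two states, only two orders are possible.

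\begin{corollary}[Two states]
\label{cor:binary}
Let $n=2$. In an equilibrium that is not flat, either every on-path type is the lowest that can send her message, or every on-path type is the highest. In both cases $\beta(m)=s$ at on-path pairs. If $v$ is non-decreasing, the first case applies, and flat equilibria pay $v(p)$.
\end{corollary}

\begin{proof}
A non-constant affine function on an interval can be minimized only at one endpoint, determined by the sign of its slope. If $v$ is non-decreasing, the slope is positive, since $\ell=v$ at two on-path beliefs with different payoffs. In a flat equilibrium, $p$ lies weakly between on-path beliefs that give the same payoff.
\end{proof}

For non-decreasing $v$, this is Theorem~1 of Escud\'e (2025).

\subsection{Skepticism about payoffs}

The index $\ell$ depends on the equilibrium. Under weak alignment, the conclusion can be stated in terms of $v$ itself.

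\begin{theorem}[Unraveling above a floor]
\label{thm:unravel}
Let $M$ be weakly aligned. In any equilibrium, let $(s,m)$ be an on-path pair such that $m$ pays more than some other on-path message. Then:
\begin{enumerate}
\item $s$ is a worst type consistent with $m$: $v(s)=\uv_m$;
\item the receiver is maximally skeptical: $v(\beta(m))=\uv_m$;
\item revealing her type would not change the sender's payoff: $v(\beta(m))=v(s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m_0$ be an on-path message that pays less than $m$. Merge its senders into $r=\beta(m_0)$.

Suppose $v(\beta(m))>\uv_m$. Since $v(r)<v(\beta(m))$, the belief $\beta(m)$ can be diluted with $r$. Merge the senders of $m$, and pool with them a small amount of the probability of type $r$. The resulting type can send $m$, and the rest of type $r$ still sends $m_0$. This moves probability from $m_0$ to $m$, a profitable deviation. So (ii) holds.

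If $v(s)>\uv_m$, then $v(s)>v(r)$ by (ii), so $s$ can be diluted with $r$. Pooling a small amount of $r$ with $s$ is again profitable. This proves (i), and (iii) follows.
\end{proof}

Alignment concerns only the set $C_m$ and the payoff on that set. Among conditions of this kind, it cannot be weakened.

\begin{proposition}[Alignment is necessary]
\label{prop:sharp}
Fix a message $m$ available on a closed convex set $C$, and a continuous payoff on $C$. The following are equivalent:
\begin{enumerate}
\item $m$ is aligned;
\item the conclusion of Theorem~\ref{thm:unravel} holds for $m$, whatever the prior, the other messages and the continuous extension of the payoff to $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof of Theorem~\ref{thm:unravel} uses the alignment of $m$ alone, so (i) implies (ii).

Suppose $m$ is not aligned. Then some $s\in C$ with $v(s)>\uv_m$ is a limit of beliefs outside $C$. As $C$ is closed, these can be taken to have full support. Pick one, $r$, so close to $s$ that its Euclidean projection $b$ onto $C$ has $v(b)>\uv_m$. The affine function $h(t)=(b-r)\cdot(t-b)$ is non-negative on $C$, zero at $b$ and negative at $r$. Choose $\varepsilon>0$ so that $\ell=v(b)+\varepsilon h$ is at least $\uv_m$ on $\Delta$. Extend $v$ continuously with $v(r)=\ell(r)$.

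Let $p=(b+r)/2$. Add a message available only to $r$, and a silent message available to all. Let $b$ send $m$, let $r$ identify herself, and let silence induce a minimizer of $v$ on $C$. By Theorem~\ref{thm:index}, this is an equilibrium. In it, $m$ pays $v(b)$, which exceeds both $v(r)$ and $\uv_m$.
\end{proof}

\section{The sender's value}
\label{sec:value}

Let $\uv(s)=\max\{\uv_m:s\in C_m\}$ be the payoff that type $s$ can guarantee. From now on I assume that this maximum is attained. Note that $\uv\le v$. For a \emph{floor} $u\in[\inf v,\sup v]$, define
\[
w_u=\max\{\uv,u\},\qquad W(u)=(\cav w_u)(p).
\]
The function $W$ is non-decreasing and $1$-Lipschitz. Call a signal \emph{$u$-optimal} if it attains $W(u)$.

\begin{definition}
A floor $u$ is \emph{self-confirming} if $v=w_u$ on the support of some $u$-optimal signal. It is \emph{securable} if $v\ge w_u$ on the support of some $u$-optimal signal, and \emph{generous} if $v\le w_u$ on the support of some $u$-optimal signal.
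\end{definition}

Since $v\ge\uv$, securability just asks that some $u$-optimal signal have $v\ge u$ at every realization.

Call the environment \emph{rich} if each message has at least $n$ copies available to the same types, or if the level sets of $v$ are convex. The first condition lets the sender append cheap talk to her evidence. The second holds for every graded structure.

\begin{theorem}[Value of covert learning]
\label{thm:value}
Let $M$ be aligned.
\begin{enumerate}
\item Every equilibrium payoff equals $W(u)$ for some self-confirming floor $u$. If the environment is rich, every such number is an equilibrium payoff.
\item Suppose that the environment is rich, $v$ is continuous and $\uv$ is upper semi-continuous. Then there are a largest securable floor $u^*$ and a smallest generous floor $u_*$, and both are self-confirming. Hence an equilibrium exists, the sender's best equilibrium payoff is $W(u^*)$, and her worst is $W(u_*)$.
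\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:value}. For part (i), suppose some on-path message pays $u$, which is more than its skeptical value. The sender can then hide a small amount of \emph{any} news behind that message. Her problem is linear, so being able to do this on a small scale disciplines her plan just as if $u$ were available to every type. Part (ii) replaces the equalities that define a self-confirming floor by inequalities. The semi-continuity of $\uv$ holds, for instance, when there are finitely many sets $C_m$ and each is closed.

Three known formulas are special cases.
\begin{itemize}
\item Under cheap talk, $w_u\equiv u$ and every signal is $u$-optimal. The best payoff is $\max_\tau\min_{\supp\tau}v$, the quasiconcave envelope of Lipnowski and Ravid (2020).
\item If every type can prove her belief, then $\uv=v$. Every self-confirming floor has $W(u)=(\cav v)(p)$, the value of Kamenica and Gentzkow (2011).
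\item With two states and non-decreasing $v$, Corollary~\ref{cor:binary} shows that the floor can be taken to be $\inf v$ in every equilibrium that is not flat. This gives Escud\'e's value $(\cav\uv)(p)$.
\end{itemize}

\begin{remark}
The proofs of Theorem~\ref{thm:unravel} and Theorem~\ref{thm:value}(i) use the finiteness of $\Omega$ only to bound the number of copies. Both hold on any state space, with finitely supported signals and with `$n$ copies' replaced by `infinitely many'. Remark~\ref{re:mixing} in Appendix~\ref{app:value} extends Theorem~\ref{thm:value} to receivers who randomize when indifferent.
\end{remark}

\section{Posterior means}
\label{sec:means}

This section considers graded structures (Example~\ref{ex:graded}). In Escud\'e's terminology, the sender can \emph{prove news better than the prior} (PNBP) if $V(a_m)>V(x(p))$ for some $m$. With two states, this guarantees that every equilibrium unravels. With more states, the condition should be imposed on each lower truncation of the prior.

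\begin{theorem}[Full unraveling]
\label{thm:tail}
Let $M$ be graded. Suppose that for every state $c>\min\Omega$ there is a message $m$ with
\[
a_m\le c\qquad\text{and}\qquad V(a_m)>V\big(\E_p[\omega\mid\omega\le c]\big).
\]
Then, in every equilibrium, $x(s)=x(\beta(m))=a_m$ at every on-path pair, and the sender's payoff is $(\cav\uv)(p)$.
\end{theorem}

The proof is in Appendix~\ref{app:means}. For $n=2$ the hypothesis is PNBP. In Section~\ref{sec:example} it holds at $c=1$ and fails at $c=1/2$.

Under this hypothesis, more verifiability helps the sender. In a graded structure with a larger set of lowest points $a_m$, she can repeat her old signal and earn at least $V(x(s))$ at each realization. PNBP alone does not give this conclusion. In Section~\ref{sec:example}, raise $V(3/4)$ to $4$. The gain from $m_G$ becomes $8-2u$, the only self-confirming floor is $0$, and the payoff is $8/3$. If $m_G$ is deleted, PNBP still holds, the only self-confirming floor is $2$, and the payoff rises to $3$.

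The last result asks which payoffs give a unique value without any condition on the prior.

\begin{theorem}[Uniqueness and multiplicity]
\label{thm:unique}
Consider continuous, strictly increasing functions $V:[0,1]\to\mathbb R$.
\begin{enumerate}
\item There is at most one equilibrium payoff for every finite $\Omega\subset[0,1]$, every prior and every aligned graded structure if and only if $V$ is concave. If $V$ is not concave, uniqueness fails in an environment with three states and three thresholds that satisfies PNBP.
\item There is an aligned graded structure on three equally likely states with the following property. For every non-empty compact $K\subset\mathbb R$, there is a $V$ for which PNBP holds and the set of equilibrium payoffs is exactly $K$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:means}. Multiplicity comes from a feedback that is absent with two states. A higher floor leads the sender to attempt more demanding certificates. More intermediate states are then left without one, which justifies the higher floor. Concavity blocks this feedback, because it makes the easiest useful certificate the most attractive.

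\appendix

\section{Proof of Theorem~\ref{thm:value}}
\label{app:value}

\subsection{Part (i)}

\emph{Every equilibrium has a self-confirming floor.}
Fix an equilibrium and merge the senders of each message. Let $\tau$ be the resulting signal, so the payoff is $\E_\tau[v]$. Every message pays at least $\uv_m$, so any type $s$ can earn at least $\uv(s)$.

Suppose first that every on-path $m$ pays $\uv_m$. Then $v=\uv$ on $\supp\tau$. Optimality gives $\E_\tau[\uv]\ge\E_{\tau'}[\uv]$ for every signal $\tau'$. So $u=\inf v$ is self-confirming, and the payoff is $W(u)=(\cav\uv)(p)$.

Suppose instead that some on-path $m_0$ pays $u>\uv_{m_0}$. By Theorem~\ref{thm:unravel}, $u$ is the lowest on-path payoff, and every on-path $m$ that pays more pays $\uv_m$. Together with $v\ge\uv$, this gives $v=w_u$ on $\supp\tau$.

Take any signal $\tau'$. Let the sender use $\tau'$ with probability $\varepsilon$, and her merged plan otherwise. Realizations of $\tau'$ with $\uv(s)\ge u$ send a message attaining $\uv(s)$. The remaining realizations are pooled with the type $\beta(m_0)$. This dilutes $\beta(m_0)$ with a fixed belief, by a weight that vanishes with $\varepsilon$. By alignment, the pooled type can send $m_0$ when $\varepsilon$ is small. The deviation earns at least
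\[
(1-\varepsilon)\E_\tau[w_u]+\varepsilon\,\E_{\tau'}[w_u].
\]
Hence $\E_{\tau'}[w_u]\le\E_\tau[w_u]$. So $\tau$ is $u$-optimal, $u$ is self-confirming, and the payoff is $W(u)$.

\medskip
\emph{Every self-confirming floor gives an equilibrium.}
Let $\tau$ be $u$-optimal with $v=w_u$ on its support. By Lemma~\ref{lem:support}, we may assume it has at most $n$ realizations. Assign to each realization $s$ a message $m$ with $s\in C_m$ and $\uv_m=\uv(s)$, using distinct copies if they are available. Define $\beta$ by Bayes' rule on path, and as a minimizer of $v$ on $C_m$ off path.

A realization that sends $m$ has $v(s)=\max\{\uv_m,u\}$. If several realizations share $m$, convexity of the level sets gives the same value at their average. So on-path messages pay $\max\{\uv_m,u\}$, and off-path messages pay $\uv_m$. No type $s$ can earn more than $w_u(s)$, so no plan earns more than $W(u)$. The proposed plan earns $W(u)$. \qed

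\subsection{Part (ii)}

Each $w_u$ is upper semi-continuous, so $u$-optimal signals exist. Call a signal that establishes securability or generosity a \emph{witness}.

\medskip
\emph{Step 1: every floor is securable or generous, and a floor that is both is self-confirming.}
Fix $u$, and take $\ell\ge w_u$ from Lemma~\ref{lem:support}. The set $D=\{\ell=w_u\}$ is compact, and the $u$-optimal signals are those supported on it. Note that $\min_\Delta\ell\ge u$.

If $\min_\Delta\ell>u$, then $w_u=\uv\le v$ on $D$. So $u$ is securable, and any witness of generosity has $v=w_u$ on its support.

Now let $\min_\Delta\ell=u$, and put $F=\{\ell=u\}$. This set is convex and non-empty. On it $u\le w_u\le\ell=u$, so $F\subseteq D$. I claim that
\begin{equation}
\label{eq:offface}
v=w_u\quad\text{on } D\setminus F .
\end{equation}
If $s\in D\setminus F$, then $w_u(s)=\ell(s)>u$. So $\ell(s)=\uv_m$ for some $m$ with $s\in C_m$. On $C_m$ we have $\ell\ge\uv\ge\uv_m$, so $s$ minimizes $\ell$ there. It therefore cannot be diluted with a point of $F$. Alignment gives $v(s)=\uv_m=w_u(s)$, proving \eqref{eq:offface}.

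Take a $u$-optimal signal, and replace its realizations in $F$, if any, by their average $b\in F$. The signal remains $u$-optimal. By \eqref{eq:offface}, it witnesses securability if $v(b)\ge u$, generosity if $v(b)\le u$, and both if there are no such realizations.

Suppose $u$ is both securable and generous. The set $Z=\{s\in D:v(s)=\ell(s)\}$ is compact and contains $D\setminus F$. It suffices to show that $p\in\conv Z$. If not, there is an affine $h$ with $h(p)>0$ and $h<0$ on $Z$. Each of the two witnesses has a realization at which $h>0$, and that realization must lie in $F$. This gives $s^+,s^-\in F$ with
\[
h(s^+)>0,\qquad h(s^-)>0,\qquad v(s^+)\ge u\ge v(s^-).
\]
By continuity, $v=u$ at some point of the segment between them. That point lies in $Z$ and has $h>0$, a contradiction.

\medskip
\emph{Step 2: the sets of securable floors and of generous floors are closed.}
Let $u_k\to u$, with witnesses $\tau_k$ of the same property. By Lemma~\ref{lem:support}, we may take each $\tau_k$ to have $n$ realizations, allowing repetitions. Pass to a subsequence along which the realizations and their probabilities converge, and let $\tau$ be the limit signal.

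The map $(u,s)\mapsto w_u(s)$ is bounded and upper semi-continuous, and $W$ is continuous. So $\E_\tau[w_u]\ge\lim W(u_k)=W(u)$, and $\tau$ is $u$-optimal. Let $s_k\to s$ be one of the sequences of realizations. If $v(s_k)\ge u_k$ for all $k$, then $v(s)\ge u$. If $v(s_k)\le w_{u_k}(s_k)$ for all $k$, then $v(s)\le w_u(s)$. So $\tau$ is a witness at $u$.

\medskip
\emph{Step 3: conclusion.}
The floor $\min v$ is securable and the floor $\max v$ is generous. By Step~2, $u^*$ and $u_*$ exist. Either $u^*=\max v$, or all floors above $u^*$ are generous by Step~1. In both cases $u^*$ is generous, using Step~2 in the second. So $u^*$ is self-confirming. The same argument applies to $u_*$. Every self-confirming floor lies in $[u_*,u^*]$ and $W$ is non-decreasing, so part (i) completes the proof. \qed

\begin{remark}[Receiver indifference]
\label{re:mixing}
Suppose the receiver's best replies at $s$ give the sender the interval of payoffs $[v^-(s),v^+(s)]$, with $v^-$ lower and $v^+$ upper semi-continuous, as happens with finitely many actions. An equilibrium selects a payoff from this interval after each message. Put $\uv_m=\min_{C_m}v^-$, require dilution with every belief whenever $v^+(s)>\uv_m$, and assume $n$ copies of each message. Let floors range over $[\min v^-,\max v^+]$. Read `$v\ge w_u$' as $v^+\ge w_u$, `$v\le w_u$' as $v^-\le w_u$, and `$v=w_u$' as both.

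Theorem~\ref{thm:value} then holds without continuity of the payoff. In part (i), replace $v(\beta(m))$ by the selected payoff. In Step~1, take $Z=\{s\in D:v^-(s)\le\ell(s)\le v^+(s)\}$. The segment from $s^+$ to $s^-$ is covered by the closed sets $\{v^+\ge u\}$ and $\{v^-\le u\}$ and meets each, so it meets their intersection. Step~2 uses only the stated semi-continuity.
\end{remark}

\section{Proofs of Theorems~\ref{thm:tail} and~\ref{thm:unique}}
\label{app:means}

\subsection{Preliminaries}

For an affine $\ell$, define $\phi(y)=\min\{\ell(s):x(s)=y\}$ on $\conv\Omega$. This is the price function of Dworczak and Martini (2019). It is convex and piecewise affine, with kinks only at states. Its largest minimizer $c$ is therefore a state.

\begin{lemma}
\label{lem:price}
Let $w$ depend only on the mean, and let $\ell\ge w$. Then $\phi(x(s))\ge w(s)$ for every $s$. If $\ell(s)=w(s)$, then $\phi(x(s))=w(s)$. Moreover, such an $s$ is supported on $\{\omega\le c\}$ if $x(s)\le c$, and on $\{\omega\ge c\}$ otherwise.
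\end{lemma}

\begin{proof}
The first claim follows from the definition of $\phi$. Next,
\[
\ell(s)\ge\E_s[\phi(\omega)]\ge\phi(x(s))\ge w(s).
\]
If the two ends are equal, Jensen's inequality is tight, so $\phi$ is affine on the convex hull of the support of $s$. But $\phi$ is not affine on any interval with $c$ in its interior. So the support lies weakly on one side of $c$, and the last claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}

Fix an equilibrium, and take $\ell$ from Theorem~\ref{thm:index}. Apply Lemma~\ref{lem:price} to $w(s)=\sup\{v(\beta(m)):s\in C_m\}$, which equals $\ell$ at on-path types and on-path beliefs.

Suppose $c>\min\Omega$. The on-path beliefs with mean at most $c$ together carry all the prior probability below $c$, some share of that at $c$, and none above $c$. So one of them has mean $z\le\E_p[\omega\mid\omega\le c]$. At this mean, $\phi(z)=V(z)$. By hypothesis there is a message $m$ with $a_m\le c$ and $V(a_m)>V(z)$. Then $z<a_m\le c$ and
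\[
\phi(a_m)\ge v(\beta(m))\ge V(a_m)>\phi(z).
\]
This is impossible, since $\phi$ is non-increasing to the left of $c$.

Hence $c=\min\Omega$, and $\phi$ is strictly increasing. An on-path type that sends $m$ minimizes $\ell$ on $C_m$, so her mean minimizes $\phi$ on $I_m$. It therefore equals $a_m$, and so does $x(\beta(m))$. Every on-path message thus pays $\uv_m$. The first case in the proof of Theorem~\ref{thm:value}(i), which does not use alignment, gives the payoff. \qed

\subsection{Proof of Theorem~\ref{thm:unique}(i)}

\emph{Concavity is sufficient.}
Suppose there are two equilibrium payoffs. By Theorem~\ref{thm:value}(i), there are self-confirming floors $u<u'$ with $W(u)<W(u')$. Let $\tau$ and $\tau'$ be signals that confirm them. Apply Lemmas~\ref{lem:support} and~\ref{lem:price} to $w_{u'}$, obtaining $\phi$ and $c$.

Some realization of $\tau'$ has $w_{u'}>w_u$, since otherwise $W(u')\le W(u)$. Its mean $z$ satisfies $V(z)=\phi(z)=u'$, and $z>\min\Omega$ because $u'>u$. As $\phi\ge u'$ everywhere, $z\le c$ and $\phi=u'$ on $[z,c]$.

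Every realization of $\tau'$ has $V(x(s))=\phi(x(s))\ge u'$. So those with mean at most $c$ have mean exactly $z$. By Lemma~\ref{lem:price}, they are supported on $\{\omega\le c\}$, and one of them gives positive probability to $\min\Omega<z$. It follows that $c>z$.

The function $f=\phi-V$ is convex, zero at $z$ and negative on $(z,c]$. It is zero at the mean of each realization of $\tau'$. It is non-negative at the mean of each realization of $\tau$, because $v=w_u\le w_{u'}$ there.

If $\tau'$ has no mean above $c$, then $c=\max\Omega$ and $z=x(p)$. So $\tau$ has no mean above $x(p)$, and both signals have all their means equal to $x(p)$. The two payoffs coincide, a contradiction.

Otherwise, $f$ has a zero $y>c$. By convexity it is the only such zero, and $f<0$ on $(z,y)$. So the means under $\tau'$ lie in $\{z,y\}$, and those under $\tau$ avoid $(z,y)$. Let $\psi(t)=\max\{t-c,0\}$, and let $\kappa$ be the affine function that agrees with $\psi$ at $z$ and $y$. Outside $[z,y]$ we have $\psi>\kappa$. No realization of $\tau'$ has states on both sides of $c$, so
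\[
\E_\tau[\psi(x(s))]\le\E_p[\psi(\omega)]=\E_{\tau'}[\psi(x(s))]=\kappa(x(p))=\E_\tau[\kappa(x(s))].
\]
Hence the means under $\tau$ also lie in $\{z,y\}$. The two signals then induce the same distribution of means, and the payoffs again coincide.

\medskip
\emph{Concavity is necessary.}
If $V$ is not concave, continuity gives $0<r<b\le1$ such that $V$ falls strictly below its chord somewhere in $(r,b)$. For $a\in[r,b)$, put
\[
\theta=\frac{a-r}{b-r},\qquad H(a)=\frac{V(a)-\theta V(b)}{1-\theta}.
\]
The function $H$ is continuous, equals $V(r)$ at $r$, and is smaller than $V(r)$ somewhere. So we can fix $a\in(r,b)$ with $V(0)<H(a)<V(r)$.

Give the states $0$, $r$ and $b$ probabilities $\varepsilon$, $(1-\varepsilon)(1-\theta)$ and $(1-\varepsilon)\theta$. Let the messages certify that the mean is at least $0$, $a$ or $b$. PNBP holds. Any belief with mean at least $a$ puts probability at least $\theta$ on state $b$. Off-path messages are read skeptically, and I describe $\ell$ by its values at the three states.

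In the first equilibrium, state $0$ is silent and the other two states are pooled to certify $a$. Take $\ell=(V(0),V(0),k)$, where $(1-\theta)V(0)+\theta k=V(a)$. Since $H(a)>V(0)$, we have $k>V(b)$, and the conditions of Theorem~\ref{thm:index} hold.

In the second, state $b$ is certified and the other two states are silent, with mean $z_\varepsilon$. Take $\ell=(V(z_\varepsilon),V(z_\varepsilon),V(b))$. The conditions hold provided $V(z_\varepsilon)\ge H(a)$. This is true for small $\varepsilon$, since $z_\varepsilon\to r$.

As $\varepsilon\to0$, the two payoffs tend to $V(a)$ and $(1-\theta)V(r)+\theta V(b)$. The second limit is strictly larger, since $H(a)<V(r)$. \qed

\subsection{Proof of Theorem~\ref{thm:unique}(ii)}

Let $\Omega=\{0,1/2,1\}$ with the uniform prior. Every type can stay silent, and a type with mean in $[3/4,1]$ can prove her exact mean. On $[3/4,1]$, set $V(y)=4y-y^2$ and define
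\[
g(y)=y^2-y+2,\qquad z(y)=\frac{y-3/4}{3y-2},\qquad P(y)=y^2-\tfrac43y+\tfrac83 .
\]
All three are strictly increasing. Also $g'\ge1/2$, $g(1)=2$, and $z$ maps $[3/4,1]$ onto $[0,1/4]$.

Applying an increasing affine map to payoffs, we may assume that $K=P(Y)$ for a non-empty compact $Y\subset(3/4,1)$. Let $d(y)$ be the distance from $y$ to $Y$ if $y\le\max Y$, and minus that distance otherwise. Define $V$ on $[0,1/4]$ by
\[
V(z(y))=g(y)+d(y)/4 .
\]
Since $d$ is $1$-Lipschitz, this is continuous and strictly increasing. It satisfies $V(0)>g(3/4)$ and $V(1/4)<2<V(3/4)$. Extend $V$ across $[1/4,3/4]$ so that it remains continuous and strictly increasing, with $V(1/2)<2$. PNBP holds.

Every signal has a realization with mean at most $1/2$, at which $w_u=u$. So a self-confirming floor lies in $[V(0),V(1/2)]$, and equals $g(y)$ for a unique $y\in(3/4,1)$. Fix such a $y$ and let $u=g(y)$.

The tangent to $V$ at $y$ is $L(t)=4t-t^2+(t-y)^2$. It is strictly increasing, with $L(1/2)=u$. Let $\ell$ take the values $(u,u,L(1))$ at the three states. Then $\ell(s)\ge u$, with equality exactly when $s(1)=0$. Also $\ell(s)\ge L(x(s))$, with equality exactly when $s(0)=0$. Hence $\ell\ge w_u$. Equality holds only at the beliefs with $s(1)=0$ and at the belief on $\{1/2,1\}$ with mean $y$.

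Signals supported on these beliefs exist, so they are exactly the $u$-optimal signals, and $W(u)=\ell(p)=P(y)$. Each of them pools all of state $1$ with a fraction $(1-y)/(y-1/2)$ of state $1/2$. The remaining probability has mean $z(y)$. As $V$ is strictly increasing, the remainder can be split into beliefs all worth $u$ if and only if $V(z(y))=u$. This holds if and only if $y\in Y$. By Theorem~\ref{thm:value}(i), the set of equilibrium payoffs is $P(Y)=K$. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt\parsep=0pt}
\item Arieli, I. and C. Stewart (2025). Bayesian persuasion without commitment. arXiv:2511.18662.
\item Dai, Y., D. Fudenberg and H. Pei (2026). Bayesian persuasion with selective disclosure. arXiv:2601.05914.
\item DeMarzo, P., I. Kremer and A. Skrzypacz (2019). Test design and minimum standards. \emph{American Economic Review} 109.
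\item Dworczak, P. and A. Kolotilin (2024). The persuasion duality. \emph{Theoretical Economics} 19.
\item Dworczak, P. and G. Martini (2019). The simple economics of optimal persuasion. \emph{Journal of Political Economy} 127.
\item Dye, R. (1985). Disclosure of nonproprietary information. \emph{Journal of Accounting Research} 23.
\item Escud\'e, M. (2025). Covert learning and disclosure. arXiv:2304.02989, version of 25 October 2025 (first posted April 2023).
\item Gieczewski, G. and M. Titova (2026). Coalition-proof disclosure. arXiv:2610.15087.
\item Hart, S., I. Kremer and M. Perry (2017). Evidence games: truth and commitment. \emph{American Economic Review} 107.
\item Jung, W.-O. and Y. Kwon (1988). Disclosure when the market is unsure of information endowment of managers. \emph{Journal of Accounting Research} 26.
\item Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.
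\item Lipnowski, E. and D. Ravid (2020). Cheap talk with transparent motives. \emph{Econometrica} 88.
\item Lipnowski, E., D. Ravid and D. Shishkin (2022). Persuasion via weak institutions. \emph{Journal of Political Economy} 130.
\item Lou, Y. (2023). Private experimentation, data truncation, and verifiable disclosure. arXiv:2305.04231.
\item Shishkin, D. (2023). Evidence acquisition and voluntary disclosure. Working paper.
\item Whitmeyer, M. and K. Zhang (2022). Costly evidence and discretionary disclosure. arXiv:2208.04922.
\end{list}

\end{document}
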